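\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\len}{len}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dH}{\hat{\mathbf{H}}}
\newcommand{\dP}{\overline{\mathbf{P}}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Fourier-Reflexivity of Poset Weight Partitions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract---}Let $\bH$ be a product of nontrivial finite abelian groups indexed by a finite poset $\bP$, and partition $\bH$ by poset weight. Xu, Kan and Han, settling a conjecture of Gluesing-Luerssen, showed that three conditions are equivalent: this partition is Fourier-reflexive; its dual is the weight partition of the dual poset; and $\bP$ is hierarchical, with groups of equal order on each level. We give a short and self-contained proof of the full equivalence. The necessity of the last condition comes from a single count. The codewords of largest weight form a direct product of sets, so the size of the overlap of this set with a translate is a product of explicit factors. That product detects both the shape of the poset and the orders of the groups.

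\section{Introduction}

A partition of a finite abelian group determines a partition of its character group, and the two are linked by a MacWilliams identity (see \cite{GL,ZE}). This paper concerns the partitions given by poset weight, and the question of when dualizing twice returns the original partition. We first fix the terminology.

Let $H$ be a finite abelian group, written multiplicatively, with character group $\hat{H}$. For $\chi\in\hat{H}$ and $B\subseteq H$, put $\chi(B)=\sum_{b\in B}\chi(b)$. Let $\Gamma$ be a partition of $H$ into $|\Gamma|$ nonempty \textit{blocks}. Two characters $\chi,\psi$ share a block of the \textit{dual partition} $\widehat{\Gamma}$ when $\chi(B)=\psi(B)$ for every $B\in\Gamma$. Two elements $g,g'\in H$ share a block of the \textit{bidual partition} $\widehat{\widehat{\Gamma}}$ when $\sum_{\chi\in A}\chi(g)=\sum_{\chi\in A}\chi(g')$ for every $A\in\widehat{\Gamma}$.

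\begin{definition}[\cite{GL}]
We call $\Gamma$ Fourier-reflexive when it equals its bidual partition.
\end{definition}

Let $\bP=(\Omega,\preccurlyeq)$ be a finite poset, and let $\dP$ be the same set with the order reversed. An \textit{ideal} is a downward closed subset of $\Omega$, and $\langle B\rangle_{\bP}$ is the smallest ideal containing $B$. The \textit{length} $\len(u)$ of $u\in\Omega$ is the maximum size of a chain with top element $u$. The elements of a given length form a \textit{level}.

\begin{definition}
We call $\bP$ hierarchical when $\len(u)<\len(v)$ implies $u\preccurlyeq v$.
\end{definition}

Let $\bH=\prod_{i\in\Omega}H_i$, where $H_i$ is a finite abelian group of order $h_i$. A \textit{codeword} $\beta\in\bH$ has support $\supp(\beta)=\{i\in\Omega\mid\beta_i\neq1\}$ and, following \cite{BGL}, weight
$$\wt_{\bP}(\beta)=|\langle\supp(\beta)\rangle_{\bP}|.$$
The character group is $\dH=\prod_{i\in\Omega}\hat{H}_i$, with $\alpha(\beta)=\prod_{i\in\Omega}\alpha_i(\beta_i)$, so characters also have supports and weights.

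\begin{notation}
$\cQ(\bH,\bP)$ is the partition of $\bH$ by the value of $\wt_{\bP}$, and $\Lambda$ is its dual partition. Likewise, $\cQ(\dH,\dP)$ is the partition of $\dH$ by the value of $\wt_{\dP}$.
\end{notation}

Our goal is a simple proof of the following result of Xu, Kan and Han \cite[Theorem 2.4]{XKH}.

\begin{theorem}\label{main}
Suppose that every $h_i$ is at least $2$. Then the following are equivalent:

\noindent\textup{\textbf{(1)}} $\cQ(\bH,\bP)$ is Fourier-reflexive;

\noindent\textup{\textbf{(2)}} $\Lambda=\cQ(\dH,\dP)$;

\noindent\textup{\textbf{(3)}} $\bP$ is hierarchical, and $h_u=h_v$ whenever $\len(u)=\len(v)$.
\end{theorem}

The equivalence of (2) and (3) is due to Gluesing-Luerssen \cite[Theorems 5.4 and 5.5]{GL}, following work of Kim and Oh \cite{KO} and of Pinheiro and Firer \cite{PF} over finite fields. She conjectured that (1) already forces $\bP$ to be hierarchical.

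The conjecture is proved twice in \cite{XKH}. The first proof gives all of Theorem \ref{main}. It computes the character sums for an arbitrary poset, derives a deletion recursion for a family of polynomials, and shows that these polynomials are monotone for a total order on $\mathbb{R}[x]$. The second proof \cite[Appendix A]{XKH} is the shortest we know of, and is the closest to ours. It adapts arguments of Oh \cite{Oh} and of Machado, Pinheiro and Firer \cite{MPF}. Starting from a characterization of hierarchical posets \cite[Lemma 2.6]{XKH}, it constructs two codewords of equal weight with different intersection numbers, and then applies the association scheme criterion of Zinoviev and Ericson \cite{ZE}. This shows only that $\bP$ is hierarchical. The condition on the orders $h_i$ needs a further analysis of the hierarchical case, as in \cite[Theorem 2.5]{XKH} or \cite[Theorem 3.2]{XKH2}.

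We take from these authors the idea of testing reflexivity by intersection numbers. Our simplification is to compute just one such number: the overlap of the sphere of largest radius with its translate by an arbitrary codeword. The resulting formula (\ref{overlap}) shows both that every maximal element lies above every non-maximal one, and that the groups at the maximal elements have the same order. We then delete the maximal elements and repeat. Thus $(1)\Longrightarrow(3)$ needs no construction of special configurations in the poset, no Krawtchouk coefficients, and no separate treatment of the orders.

In Section 2, we derive the two general facts on partitions that we need (Lemma \ref{fourier}). In Section 3.1, we restate condition (3) recursively (Lemma \ref{peel}). Section 3.2 contains the main argument (Proposition \ref{necessity}), Section 3.3 determines $\Lambda$ under condition (3) (Proposition \ref{sufficiency}), and Section 3.4 assembles Theorem \ref{main}. The only outside result used in the proofs is the orthogonality of characters.

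\section{Translates of a block}

Both parts of the next lemma are known: the first is a special case of \cite[Theorem 1]{ZE}, and the second is contained in \cite[Theorem 2.4]{GL}. We prove them together.

\begin{lemma}\label{fourier}
Let $\Gamma$ be a partition of a finite abelian group $H$.

\noindent\textup{\textbf{(1)}} If $\Gamma$ is Fourier-reflexive and $B\in\Gamma$, then the function $g\mapsto|B\cap gB|$ is constant on each block of $\Gamma$.

\noindent\textup{\textbf{(2)}} If $|\widehat{\Gamma}|=|\Gamma|$, then $\Gamma$ is Fourier-reflexive.
\end{lemma}

\begin{proof}
Let $V$ be the complex span of the functions $g\mapsto\sum_{\chi\in A}\chi(g)$, where $A\in\widehat{\Gamma}$. By definition, two elements of $H$ share a block of $\widehat{\widehat{\Gamma}}$ exactly when no function in $V$ distinguishes them.

Let $B\in\Gamma$, with indicator function $\mathbf{1}_B$. The sum $\sum_{\chi\in\hat{H}}\chi(g)$ is $|H|$ for $g=1$ and is $0$ otherwise. Expanding the right-hand sides therefore verifies that
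$$\mathbf{1}_B(g)=\frac{1}{|H|}\sum_{\chi\in\hat{H}}\overline{\chi(B)}\,\chi(g),\qquad
|B\cap gB|=\frac{1}{|H|}\sum_{\chi\in\hat{H}}|\chi(B)|^2\,\chi(g).$$
Since $\chi(B)$ is constant on each block of $\widehat{\Gamma}$, both functions lie in $V$. This proves (1). Under the hypothesis of (2) we have $\dim V\leqslant|\Gamma|$, so the linearly independent functions $\mathbf{1}_B$, $B\in\Gamma$, span $V$. Hence $\widehat{\widehat{\Gamma}}=\Gamma$.
\end{proof}

\section{The partition $\cQ(\bH,\bP)$}

In this section, $n=|\Omega|$ and $h_i\geqslant2$ for all $i\in\Omega$. We allow $\Omega=\emptyset$, in which case $\bH$ is the trivial group. The \textit{spheres} of $(\bH,\bP)$ are the sets
$$S_k=\{\beta\in\bH\mid\wt_{\bP}(\beta)=k\},\qquad 0\leqslant k\leqslant n.$$
Every subset of $\Omega$ is the support of a codeword, and deleting a maximal element from an ideal leaves an ideal. So for every ideal $I$,
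\begin{equation}\label{weights}
\{\wt_{\bP}(\beta)\mid\supp(\beta)\subseteq I\}=\{0,1,\dots,|I|\}.
\end{equation}
In particular, the blocks of $\cQ(\bH,\bP)$ are the $n+1$ spheres.

\subsection{Deleting the maximal elements}

\begin{notation}
Let $M$ be the set of maximal elements of $\bP$, and let $L=\Omega-M$. Write $\bP_L$ for the poset induced on $L$, and view $\bH_L=\prod_{i\in L}H_i$ as the subgroup of codewords supported in $L$.
\end{notation}

Since $L$ is an ideal, lengths and weights computed in $\bP_L$ agree with those computed in $\bP$. We call the pair $(\bH,\bP)$ \textit{uniform} when it satisfies condition (3) of Theorem \ref{main}.

\begin{lemma}\label{peel}
For $n\geqslant1$, the pair $(\bH,\bP)$ is uniform if and only if

\noindent\textup{\textbf{(a)}} $u\preccurlyeq v$ for all $u\in L$ and $v\in M$;

\noindent\textup{\textbf{(b)}} $h_v$ is the same for all $v\in M$; and

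\noindent\textup{\textbf{(c)}} $(\bH_L,\bP_L)$ is uniform.
\end{lemma}

\begin{proof}
The top level is always contained in $M$. It equals $M$ if $\bP$ is hierarchical, because every other element then lies below it. It also equals $M$ if (a) holds, because the elements of $M$ then all have the same length. Once $M$ is the top level, (a) and (b) are the requirements of uniformity that involve an element of $M$, and (c) comprises the others.
\end{proof}

\subsection{Establishing the necessity of uniformity}

The following proposition is the heart of the proof.

\begin{proposition}\label{necessity}
Suppose that, for each $k$, the number $|S_k\cap\beta S_k|$ depends on $\beta\in\bH$ only through $\wt_{\bP}(\beta)$. Then $(\bH,\bP)$ is uniform.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being vacuous. A codeword has weight $n$ exactly when its support contains $M$. Thus
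$$S_n=\bH_L\times\prod_{i\in M}(H_i-\{1\}),\qquad
\beta S_n=\bH_L\times\prod_{i\in M}(H_i-\{\beta_i\}),$$
and so
\begin{equation}\label{overlap}
\frac{|S_n\cap\beta S_n|}{|S_n|}=\prod_{i\in M\cap\supp(\beta)}\left(1-\frac{1}{h_i-1}\right).
\end{equation}
Each factor lies in $[0,1)$, so the product equals $1$ exactly when $\beta\in\bH_L$. By hypothesis, membership in $\bH_L$ therefore depends only on the weight. With (\ref{weights}), this gives
\begin{equation}\label{ball}
\bH_L=S_0\cup S_1\cup\dots\cup S_{|L|}.
\end{equation}

Let $v\in M$, and take a codeword with support $\{v\}$. It lies outside $\bH_L$, so its weight $|\langle\{v\}\rangle_{\bP}|$ exceeds $|L|$. But $\langle\{v\}\rangle_{\bP}\subseteq L\cup\{v\}$. Hence these two sets are equal, which is (a) of Lemma \ref{peel}.

The codeword just taken has weight $|L|+1$, whichever $v\in M$ we start from. By hypothesis and (\ref{overlap}), the number $1-1/(h_v-1)$ is then the same for all $v\in M$, which gives (b).

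Finally, by (\ref{ball}), the spheres of $(\bH_L,\bP_L)$ are $S_0,\dots,S_{|L|}$ themselves. So this pair inherits the hypothesis, and induction gives (c).
\end{proof}

\begin{remark}
The subgroup $\bH_L$ is the stabilizer of $S_n$ under translation. That the stabilizer of a block is a union of blocks is a classical fact about Schur rings (see \cite[Section 23]{W}), and (\ref{ball}) is an instance of that idea.
\end{remark}

\subsection{The dual partition of a uniform pair}

As in \cite{XKH}, we attach to each $\alpha\in\dH$ the polynomial
$$F(\alpha)=\sum_{\beta\in\bH}\alpha(\beta)\,x^{\wt_{\bP}(\beta)}=\sum_{k=0}^{n}\alpha(S_k)\,x^k.$$
By definition, $\alpha$ and $\gamma$ share a block of $\Lambda$ exactly when $F(\alpha)=F(\gamma)$. The next result is Gluesing-Luerssen's \cite{GL}. We prove it by carrying out the standard computation for hierarchical posets (compare \cite[Lemma 3.2]{XKH}) on the top level only.

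\begin{proposition}\label{sufficiency}
If $(\bH,\bP)$ is uniform, then for all $\alpha,\gamma\in\dH$,
$$F(\alpha)=F(\gamma)\Longleftrightarrow\wt_{\dP}(\alpha)=\wt_{\dP}(\gamma).$$
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Conditions (a)--(c) of Lemma \ref{peel} hold. Put $m=|M|\geqslant1$, let $h$ be the common value of $h_v$ on $M$, and let $F_L$ denote the polynomial for the pair $(\bH_L,\bP_L)$. Given $\alpha\in\dH$, let $\alpha'$ be its restriction to $\bH_L$, and let $j=|M\cap\supp(\alpha)|$.

By (a), a codeword $\beta\notin\bH_L$ has weight $|L|+|M\cap\supp(\beta)|$. For $i\in M$, the sum $\sum_{b\in H_i-\{1\}}\alpha_i(b)$ is $h-1$ if $\alpha_i$ is trivial and is $-1$ otherwise. Summing separately over $\bH_L$ and its complement, we obtain
\begin{equation}\label{recursion}
F(\alpha)=F_L(\alpha')+\alpha'(\bH_L)\,x^{|L|}\Big((1-x)^{j}\big(1+(h-1)x\big)^{m-j}-1\Big).
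\end{equation}

\textbf{Case 1: $\alpha'$ is trivial.} Then $\wt_{\dP}(\alpha)=j\leqslant m$. Also $\alpha'(\bH_L)=|\bH_L|$, so $\deg F(\alpha)=n$. The polynomials $(1-x)^{j}(1+(h-1)x)^{m-j}$, $0\leqslant j\leqslant m$, are distinct, since they vanish to different orders at $x=1$. So by (\ref{recursion}), among these characters $F(\alpha)$ and $\wt_{\dP}(\alpha)$ determine each other.

\textbf{Case 2: $\alpha'$ is nontrivial.} Then $\wt_{\dP}(\alpha)=m+\wt_{\overline{\bP_L}}(\alpha')>m$ by (a). Also $\alpha'(\bH_L)=0$, so $F(\alpha)=F_L(\alpha')$ and $\deg F(\alpha)<n$. By (c) and induction, among these characters too $F(\alpha)$ and $\wt_{\dP}(\alpha)$ determine each other.

Two characters from different cases have different weights and polynomials of different degrees. This finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

$(1)\Longrightarrow(3)$\quad Lemma \ref{fourier}(1), applied to each sphere, supplies the hypothesis of Proposition \ref{necessity}.

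\smallskip
$(3)\Longrightarrow(2)$\quad This is Proposition \ref{sufficiency}.

\smallskip
$(2)\Longrightarrow(1)$\quad By (\ref{weights}), applied to $(\bH,\bP)$ and to $(\dH,\dP)$, both $\cQ(\bH,\bP)$ and $\Lambda=\cQ(\dH,\dP)$ have $n+1$ blocks. Now apply Lemma \ref{fourier}(2).\qed

\end{document}
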